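\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sma}{\wedge}
\newcommand{\TR}{\textnormal{TR}}

\begin{document}

\begin{frontmatter}
\title{Twisted periodicity and the mod $p$ $\TR$--groups of $\bZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Angeltveit and Gerhardt on the lengths of the groups $\TR^n_{q-\lambda}(\bZ;\bZ/p)$. An equivariant lift of B\"okstedt's periodicity class moves the problem into a range of degrees where one exact sequence relates level $n+1$ to level $n$. The computational input is the topological Hochschild homology of $\bZ$ and its Tate spectrum for the single group $C_p$. The argument is the same at all primes.
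\end{abstract}
\end{frontmatter}

\section{Introduction}

The cyclotomic trace \cite{BHM} makes it possible to study the algebraic $K$-theory of a ring $A$ through the fixed points of the circle action on its topological Hochschild homology $T(A)$. When $A$ is a pointed monoid algebra over $\bZ$, these fixed points can often be expressed in terms of $T=T(\bZ)$ smashed with representation spheres \cite{HM}. Fixing a prime $p$, one is led to the groups
\[ \TR^n_{q-\lambda}(\bZ;\bZ/p)=\pi_q\big((T/p\sma S^\lambda)^{C_{p^{n-1}}}\big), \]
where $\lambda$ is a finite-dimensional complex $S^1$-representation.

Angeltveit and Gerhardt \cite{AG} found the lengths of these groups at every prime. For odd $p$ there is an earlier calculation by Tsalidis \cite{Ts02}. The result was used to study the $K$-theory of $\bZ[x]/(x^m)$ in \cite{AGH} and of $\bZ[x,y]/(xy)$ in \cite{AG2}. More recently Riggenbach \cite{Ri} recovered the $K$-theory calculation of \cite{AGH} by prismatic methods, and Sulyma \cite{Su} studied representation-graded groups for perfectoid rings.

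The proof in \cite{AG} starts from the differentials in the Tate spectral sequences of $T/p$ for all the groups $C_{p^n}$, due to B\"okstedt and Madsen \cite{BM} and Rognes \cite{Ro99}. It shifts and truncates these spectral sequences, feeds the result into a further spectral sequence, and counts the surviving classes. The purpose of this paper is to give a proof which needs only the integer-graded calculation for $C_p$, and in which no further differential is computed.

The statement requires some notation. Let $R(S^1)$ be the complex representation ring, and let $\bC(k)$ be the character $z\mapsto z^k$. For $\alpha\in R(S^1)$, let $\alpha'$ be the virtual representation $\alpha^{C_p}$, with $S^1/C_p$ identified with $S^1$ by the $p$'th power map. Write $\alpha^{(k)}$ for the $k$'th iterate and $d_k(\alpha)=\dim_\bC\alpha^{(k)}$. Put
\[ \delta(\alpha)=(1-p)\sum_{k\geq 0}d_k(\alpha)p^k\in\bZ_p. \]
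This function is additive, and it satisfies
\begin{equation}\label{eq:delta}
\delta(\bC(0))=1,\quad \delta(\bC(1))=1-p,\quad \delta(\alpha)=(1-p)d_0(\alpha)+p\,\delta(\alpha').
\end{equation}

\begin{theorem}[Angeltveit--Gerhardt]\label{thm:main}
Let $p$ be any prime, $n\geq 1$, and $\lambda$ a finite-dimensional complex $S^1$-representation. If $q<2d_{n-1}(\lambda)$, the group $\TR^n_{q-\lambda}(\bZ;\bZ/p)$ vanishes. Otherwise let $s\geq 0$ be least with $q\geq 2d_s(\lambda)$. Then the group is a finite $p$-group of length
\[ \begin{cases}
n-s & \text{if $q\equiv 2\delta(\lambda^{(s)})$ or $2\delta(\lambda^{(s)})-1 \pmod{2p^{n-s}}$,}\\
n-s-1 & \text{otherwise.}
\end{cases} \]
\end{theorem}

Our sign for $\delta$ is the one used when the theorem is quoted in \cite{AGH}. The arXiv version of \cite{AG} states the congruence with an integer $\delta^n_1(\lambda)$, which is congruent to $-\delta(\lambda)$ modulo $p^n$. It should be read as $\delta^n_1(-\lambda)$, as the example $\TR^1_{2-\bC(1)}(\bZ;\bZ/3)=\pi_0(T/3)\neq 0$ shows. We do not treat the other calculations of \cite{AG}, which concern $\bF_p$, the Adams summand, and general virtual representations in low degrees.

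The idea of the proof is as follows. For $q\geq 2d_0(\lambda)$ the groups in question are homotopy groups of the homotopy fixed points of $T^{tC_p}/p\sma S^\lambda$. We show that $T^{tC_p}/p$ is \emph{$S^1$-equivariantly} periodic with respect to the representation
\[ \omega=\bC(1)+(p-1)\bC(0). \]
We may therefore change $\lambda$ and $q$ together until $q-2d_0(\lambda)$ lies between $-1$ and $2p-2$. In that range the homotopy orbits of $T/p$ agree with those of $H\bF_p$. The norm sequence then compares level $n+1$ with level $n$, up to error terms of order at most $p$.

Several ingredients have precedents. The periodicity comes from the fact that $v_1$ is detected by $t\mu$ in the homotopy fixed point spectral sequence of $T/p$, which goes back to \cite{BM,Ro98,Ro99}. Its prismatic counterpart is the class $\widetilde\theta$ of Bhatt and Mathew \cite[\S 2.2]{BhM}. The passage from fixed points to homotopy fixed points is the induction of Tsalidis \cite{Ts98} and Hesselholt and Madsen \cite{HM}. Speirs \cite{Sp} runs such an induction for perfect fields in the language of Nikolaus and Scholze \cite{NS}, which we also use. Lifting odd-degree classes to larger groups is a device that appears in \cite[\S 2]{AGH}. What we add is the use of the periodicity to change the representation at each step of the induction.

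\subsection{Organization}
In \S\ref{s:diagram} we state the results we quote and reduce to homotopy fixed points. The periodicity equivalence is constructed in \S\ref{s:period}, and the induction is carried out in \S\ref{s:induction}. We deduce Theorem \ref{thm:main} in \S\ref{s:TR}.

\section{The fundamental diagram}\label{s:diagram}

Except when we form the fixed point spectra $\TR^n$, an $S^1$-spectrum means a spectrum with $S^1$-action as in \cite{NS}. For such a spectrum $E$ we write $E[\alpha]=E\sma S^\alpha$, and we regard $E^{tC_p}$ as an $S^1$-spectrum through $S^1/C_p\cong S^1$. Set
\[ X=T/p,\qquad Y=X^{tC_p}=T^{tC_p}/p,\qquad H=H\bF_p. \]
The zeroth Postnikov section of $X$ is an equivariant map $X\to H$. The cyclotomic Frobenius $\varphi:T\to T^{tC_p}$, also known as $\hat\Gamma_1$, is an equivariant map of $E_\infty$-rings \cite[\S IV.2]{NS}. We also write $\varphi:X\to Y$ for its reduction mod $p$.

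The following theorem contains all the calculations we quote.

\begin{theorem}\label{thm:input}
\begin{enumerate}
\item[(1)] The homotopy groups of $T$ are $\pi_0T=\bZ$ and $\pi_{2i-1}T=\bZ/i$ for $i\geq 1$, and are zero in all other degrees.
\item[(2)] The map $\varphi:\pi_qX\to\pi_qY$ is an isomorphism for $q\geq 0$.
\item[(3)] The group $\pi_qY$ is $\bF_p$ for $q\equiv 0,-1\pmod{2p}$ and zero otherwise. The map $Y\to H^{tC_p}$ is injective on even homotopy groups.
\end{enumerate}
\end{theorem}

Part (1) is due to B\"okstedt \cite{Bo}; see also \cite{LM}. Parts (2) and (3) are due to B\"okstedt and Madsen \cite[Theorem 5.8]{BM} for odd $p$, and to Rognes \cite[\S 4, in particular Theorem 4.7]{Ro99} for $p=2$. Part (3) is the additive statement that the $C_p$ Tate spectral sequence of $X$ has $E^\infty$-term $E(\lambda_1)\otimes P(t^{\pm p})$. From now on all spectra are localized at $p$, which does not change $X$ or $Y$.

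Let $G_n=C_{p^n}$ for $0\leq n<\infty$, and let $G_\infty=S^1$. Define
\[ P^n(\alpha)=Y[\alpha]^{hG_{n-1}}\qquad (1\leq n\leq\infty). \]
Thus $P^1(\alpha)$ is the underlying spectrum $\Sigma^{2d_0(\alpha)}Y$. We write $F$ for any map given by restriction to a subgroup.

For an actual representation $\lambda$, the cofiber of $S^{\lambda^{C_p}}\to S^\lambda$ is built from finitely many free $C_p$-cells. Hence $E[\lambda]^{tC_p}\simeq E^{tC_p}[\lambda']$, equivariantly and naturally in $E$. Applying this to both terms of a formal difference gives
\begin{equation}\label{eq:shift}
E[\alpha]^{tC_p}\simeq E^{tC_p}[\alpha']
\end{equation}
for all $\alpha\in R(S^1)$. Moreover, if $E$ is bounded below and killed by a power of $p$, the canonical map $E^{tG_n}\to(E^{tC_p})^{hG_{n-1}}$ is an equivalence for $1\leq n\leq\infty$ \cite[Lemmas II.4.1 and II.4.2]{NS}. So we have equivalences, compatible with $F$,
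\begin{equation}\label{eq:tate}
X[\alpha]^{tG_n}\simeq P^n(\alpha')\qquad(1\leq n\leq\infty).
\end{equation}

For finite $n$, let $\TR^n(\alpha)$ be the genuine $C_{p^{n-1}}$-fixed points of $X[\alpha]$. Its $q$'th homotopy group is $\TR^n_{q-\alpha}(\bZ;\bZ/p)$. The fundamental diagram \cite{HM} is the map of cofiber sequences
\begin{equation}\label{eq:fund}
\vcenter{\xymatrix{
X[\alpha]_{hG_n}\ar[r]\ar@{=}[d] & \TR^{n+1}(\alpha)\ar[r]^-{R}\ar[d]^{\Gamma_n} & \TR^n(\alpha')\ar[d]^{\hat\Gamma_n}\\
X[\alpha]_{hG_n}\ar[r] & X[\alpha]^{hG_n}\ar[r] & X[\alpha]^{tG_n}.}}
\end{equation}
Let $\gamma_n(\alpha)$ denote the composite
\[ \TR^n(\alpha)\xrightarrow{\ \Gamma_{n-1}\ }X[\alpha]^{hG_{n-1}}\xrightarrow{\ \varphi\ }P^n(\alpha). \]
The map from fixed points to homotopy fixed points is natural, so \eqref{eq:tate} identifies $\hat\Gamma_n$ with $\gamma_n(\alpha')$; see \cite[\S 3]{BBLR}. This gives the form of Tsalidis' theorem that we need.

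\begin{proposition}\label{prop:compare}
If $q\geq 2d_k(\alpha)$ for all $0\leq k<n$, then $\gamma_n(\alpha)$ induces an isomorphism $\TR^n_{q-\alpha}(\bZ;\bZ/p)\cong\pi_qP^n(\alpha)$.
\end{proposition}

\begin{proof}
We show that the fiber of $\gamma_n(\alpha)$ has homotopy only in degrees at most $2\max_{k<n}d_k(\alpha)-2$. By Theorem \ref{thm:input}(2), the fiber of $X\to Y$ has homotopy in degrees $\leq -2$. Homotopy fixed points preserve upper bounds, so the fiber of the second map in $\gamma_n(\alpha)$ has homotopy in degrees $\leq 2d_0(\alpha)-2$. The first map is an equivalence if $n=1$. If $n>1$, Diagram \eqref{eq:fund} shows that it has the same fiber as $\gamma_{n-1}(\alpha')$, and the claim follows by induction.
\end{proof}

\section{The periodicity equivalence}\label{s:period}

We use two elementary facts. First, the dual of the cofiber sequence $S^1_+\to S^0\to S^{\bC(1)}$ gives, for any $S^1$-spectrum $E$, a cofiber sequence
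\begin{equation}\label{eq:euler}
E[-\bC(1)]^{hS^1}\to E^{hS^1}\to E.
\end{equation}
Second,
\begin{equation}\label{eq:even}
\pi_qT[\alpha]^{hS^1}=0\quad\text{if $q$ is even and $q>2d_0(\alpha)$.}
\end{equation}
Indeed, the homotopy fixed point spectral sequence is zero in this total degree, because $BS^1$ has only even cells and $T$ has no homotopy in positive even degrees.

The next lemma is the statement that $t\mu$ detects $v_1$, in a form suited to all primes. We include the standard argument with the circle operator; compare \cite{Ro98} and \cite[Appendix A]{HW}.

\begin{lemma}\label{lem:mu}
There is a class $\tilde\mu\in\pi_0X[-\omega]^{hS^1}$ with $p\tilde\mu=0$ whose underlying class generates $\pi_{2p}X$.
\end{lemma}

\begin{proof}
Let $\alpha_1\in\pi_{2p-3}\bS\cong\bZ/p$ be a generator, so that $\alpha_1=\eta$ if $p=2$. We have $\pi_{2p-3}T=\pi_{2p-2}T=0$. By \eqref{eq:euler}, the image of $\alpha_1$ in $T^{hS^1}$ therefore lifts uniquely to a class
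\[ b\in\pi_{2p-3}T[-\bC(1)]^{hS^1}=\pi_{-1}T[-\omega]^{hS^1}, \]
and $pb=0$ by uniqueness. By \eqref{eq:even}, the Bockstein maps $\pi_0X[-\omega]^{hS^1}$ isomorphically onto the subgroup of $\pi_{-1}T[-\omega]^{hS^1}$ killed by $p$. Let $\tilde\mu$ correspond to $b$. It remains to show that the underlying class of $b$ in $\pi_{2p-1}T$ is nonzero.

Suppose it is zero. Then $b$ lifts to $T[-2\bC(1)]^{hS^1}$, so $\alpha_1$ maps to zero in $\Phi(T)$, where
\[ \Phi(E)=\operatorname{cofib}\big(E[-2\bC(1)]^{hS^1}\to E^{hS^1}\big)=F(S^3_+,E)^{hS^1}. \]
The sphere $S^3$ has two free $S^1$-cells, and $\Phi(E)$ is the fiber of the circle operator $d:E\to\Sigma^{-1}E$. Apply $\Phi$ to the cofiber sequence $\bS\to T\to T/\bS$. We obtain a class $x\in\pi_{2p-2}(T/\bS)$ with boundary $\alpha_1$ and with $dx=0$.

On the other hand, $d$ is injective on $\pi_{2p-2}(T/\bS)$. To see this, filter $T$ by the skeleta of the cyclic bar construction. The $0$-skeleton is $H\bZ$. The $k$'th quotient is $\Sigma^kH\bZ\sma(H\bZ/\bS)^{\sma k}$, whose homotopy begins in degree $k(2p-1)$. In particular $H\bZ/\bS\to T/\bS$ is surjective on $\pi_{2p-2}$. The composite
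\[ \Sigma(H\bZ/\bS)\to\Sigma(T/\bS)\xrightarrow{d}T/\bS\to T/H\bZ \]
is the unit map $\Sigma(H\bZ/\bS)\to\Sigma H\bZ\sma(H\bZ/\bS)$ followed by the inclusion of the first quotient. Both maps are isomorphisms on $\pi_{2p-1}$, the first by the Hurewicz theorem and the second because $2(2p-1)>2p$. Hence $x=0$, which contradicts $\alpha_1\neq 0$.
\end{proof}

\begin{proposition}\label{prop:period}
There is an equivalence of $S^1$-spectra $Y[\omega]\simeq Y$. Hence there are equivalences $P^n(\alpha+\omega)\simeq P^n(\alpha)$ for $1\leq n\leq\infty$, compatible with $F$.
\end{proposition}

\begin{proof}
Write $B=T^{tC_p}$, so that $Y=B/p$. Since $p\tilde\mu=0$, the equivariant map $\varphi\tilde\mu:S^\omega\to Y$ extends over $S^\omega/p$. Extending $B$-linearly gives an equivariant map
\[ w:Y[\omega]=B\sma S^\omega/p\to Y. \]
To check that $w$ is an equivalence we may forget the circle action.

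Non-equivariantly, $B\to H\bZ^{tC_p}$ is a map of commutative $H\bZ$-algebras by way of $H\bZ\to T\xrightarrow{\varphi}B$. Applying $-\sma_{H\bZ}H$ makes $Y\to H^{tC_p}$ a map of rings. The even part of the homotopy ring of the target is $\pi_*H\bZ^{tC_p}=\bF_p[t^{\pm1}]$, with $|t|=-2$. By Theorem \ref{thm:input}(3), the even part of $\pi_*Y$ is the subring $\bF_p[t^{\pm p}]$. So the nonzero class $\mu=w(1)\in\pi_{2p}Y$ is a unit. Finally, a $B$-linear map $\Sigma^{2p}B/p\to Y$ is determined up to homotopy by its value on $1$, because $\pi_{2p+1}Y=0$. Thus $w$ is multiplication by the unit $\mu$.
\end{proof}

\section{The homotopy fixed point spectra}\label{s:induction}

We now compute the lengths of the homotopy groups of $P^n(\alpha)$. The first two parts of the following theorem are included because they determine the boundary maps in the induction.

\begin{theorem}\label{thm:P}
Let $\alpha\in R(S^1)$ and $1\leq n<\infty$.
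\begin{enumerate}
\item[(a)] The map $F:\pi_qP^\infty(\alpha)\to\pi_qP^n(\alpha)$ is surjective for all odd $q$.
\item[(b)] The map $F:\pi_0P^n(\alpha)\to\pi_0P^1(\alpha)$ is nonzero if and only if $p^n\mid\delta(\alpha)$.
\item[(c)] The groups $\pi_0P^n(\alpha)$ and $\pi_{-1}P^n(\alpha)$ both have length $n$ if $p^n\mid\delta(\alpha)$, and both have length $n-1$ otherwise.
\end{enumerate}
\end{theorem}

Adding $\bC(0)$ to $\alpha$ suspends $P^n(\alpha)$ twice, so it is enough to prove (a) for $q=-1$ and all $\alpha$. Also $\delta(\omega)=0$ by \eqref{eq:delta}, so Proposition \ref{prop:period} allows us to add any multiple of $\omega$ to $\alpha$. Since $d_0(\omega)=p$, we can move $d_0(\alpha)$ freely within its residue class modulo $p$.

\begin{lemma}\label{lem:base}
Theorem \ref{thm:P} holds for $n=1$.
\end{lemma}

\begin{proof}
We have $\delta(\alpha)\equiv d_0(\alpha)$ modulo $p$, so (b) and (c) follow from Theorem \ref{thm:input}(3). In (a) the target $\pi_{-1}Y[\alpha]$ is zero unless $p\mid d_0(\alpha)$, so we may assume $d_0(\alpha)=-p$. Then $\pi_{-1}T[\alpha]\to\pi_{-1}Y[\alpha]$ is the surjection $\pi_{2p-1}T\to\pi_{2p-1}Y$. Every class in $\pi_{-1}T[\alpha]$ lifts to $T[\alpha]^{hS^1}$, because by \eqref{eq:euler} the obstruction lies in $\pi_{-2}T[\alpha-\bC(1)]^{hS^1}$, which vanishes by \eqref{eq:even}.
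\end{proof}

For the induction step we fix $\alpha$ with
\[ d_0(\alpha)=-a,\qquad 0\leq a\leq p-1. \]
The $S^1$-spectrum $H[\alpha]$ has a single nonzero homotopy group, so it is $\Sigma^{-2a}H$ with trivial action. Therefore
\[ \pi_qH[\alpha]^{tG_n}=\hat H^{-q-2a}(G_n;\bF_p). \]
For $1\leq n<\infty$ this group is $\bF_p$ in every degree. For $n=\infty$ it is $\bF_p$ in even degrees and zero in odd degrees. In even degrees the maps $F$ between these groups are all isomorphisms. For $1\leq n\leq\infty$, let
\[ c_q:\pi_qP^n(\alpha')\cong\pi_qX[\alpha]^{tG_n}\to\pi_qH[\alpha]^{tG_n} \]
be the map induced by $X\to H$, and put
\[ J^n_q=\begin{cases}\pi_qH[\alpha]^{tG_n} & \text{if $q>-2a$,}\\ 0 & \text{if $q\leq -2a$.}\end{cases} \]

\begin{lemma}\label{lem:sequences}
For $1\leq n\leq\infty$ the map $\varphi:\pi_0X[\alpha]^{hG_n}\to\pi_0P^{n+1}(\alpha)$ is an isomorphism, and there are exact sequences
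\begin{equation}\label{eq:A}
0\to\pi_{-1}X[\alpha]^{hG_n}\to\pi_{-1}P^{n+1}(\alpha)\xrightarrow{F}\pi_{-1}P^1(\alpha)\to 0
\end{equation}
and
\begin{multline}\label{eq:B}
\pi_1P^n(\alpha')\xrightarrow{\partial_1}J^n_1\to\pi_0X[\alpha]^{hG_n}\to\pi_0P^n(\alpha')\xrightarrow{\partial_0}J^n_0\\
\to\pi_{-1}X[\alpha]^{hG_n}\to\pi_{-1}P^n(\alpha')\xrightarrow{\partial_{-1}}J^n_{-1},
\end{multline}
compatible with $F$. Here $\partial_q=c_q$ whenever $q>-2a$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:input}(2), the cofiber of $X[\alpha]\to Y[\alpha]$ is $(\tau_{<0}Y)[\alpha]$. It has homotopy in degrees $\leq -1-2a$. Its $\pi_{-1}$ is $\pi_{-1}Y[\alpha]=\pi_{2a-1}Y$, both groups being zero if $a>0$. So its homotopy fixed points have no homotopy in degrees $\geq 0$, and have $\pi_{-1}=\pi_{-1}P^1(\alpha)$. This gives the isomorphism and the sequence \eqref{eq:A}, in which $F$ is surjective by Lemma \ref{lem:base}.

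Let $N(E)$ be the cofiber of $E^{hG_n}\to E^{tG_n}$. It is $\Sigma E_{hG_n}$ if $n$ is finite and $\Sigma^2E_{hS^1}$ if $n=\infty$. The fiber of $X[\alpha]\to H[\alpha]$ has homotopy in degrees $\geq 2p-1-2a\geq 1$. Hence $N(X[\alpha])\to N(H[\alpha])$ is an isomorphism on $\pi_q$ for $q\leq 1$. The map $H[\alpha]^{hG_n}\to H[\alpha]^{tG_n}$ is an isomorphism on $\pi_q$ for $q\leq -2a$, and its source has no homotopy above that degree. So $\pi_qN(H[\alpha])=J^n_q$, and \eqref{eq:B} is part of the long exact sequence of $X[\alpha]^{hG_n}\to X[\alpha]^{tG_n}\to N(X[\alpha])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
Assume the theorem at level $n$ for all virtual representations. We prove it at level $n+1$ for $\alpha$, normalized as above. Let $e=1$ if $p^n\mid\delta(\alpha')$, and let $e=0$ otherwise.

We first determine the maps $c_q$ at level $n$. If $q$ is odd, every class in $\pi_qP^n(\alpha')$ comes from $\pi_qP^\infty(\alpha')$ by (a), and $\pi_qH[\alpha]^{tS^1}=0$. Hence $c_q=0$, and so $\partial_1=\partial_{-1}=0$. For $q=0$, consider the square
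\[ \xymatrix{
\pi_0P^n(\alpha')\ar[r]^-{c_0}\ar[d]_F & \pi_0H[\alpha]^{tG_n}\ar[d]^{\cong}\\
\pi_0P^1(\alpha')\ar[r] & \pi_0H[\alpha]^{tC_p}.} \]
By \eqref{eq:shift} the bottom map is induced by an even suspension of $Y\to H^{tC_p}$, so it is injective by Theorem \ref{thm:input}(3). Part (b) at level $n$ now shows that the image of $c_0$ has length $e$.

Next we prove (a). Since $J^\infty_{-1}=0$ and $\partial_{-1}=0$, the sequence \eqref{eq:B} gives a diagram with exact rows
\[ \xymatrix{
J^\infty_0\ar[r]\ar[d]_{\cong} & \pi_{-1}X[\alpha]^{hS^1}\ar[r]\ar[d]^F & \pi_{-1}P^\infty(\alpha')\ar[r]\ar[d]^F & 0\\
J^n_0\ar[r] & \pi_{-1}X[\alpha]^{hG_n}\ar[r] & \pi_{-1}P^n(\alpha')\ar[r] & 0.} \]
The right vertical map is surjective by induction, so the middle one is surjective. Comparing the sequences \eqref{eq:A} for $S^1$ and for $G_n$, which have the same last term, we obtain (a) at level $n+1$.

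For (b) and (c), recall that $J^n_1=\bF_p$, and that $\pi_0P^n(\alpha')$ and $\pi_{-1}P^n(\alpha')$ have length $n-1+e$ by induction. There are two cases.

Case 1: $a>0$. Then $J_0^n=\bF_p$, the image of $\partial_0$ has length $e$, and $\pi_0P^1(\alpha)=\pi_{-1}P^1(\alpha)=0$. By Lemma \ref{lem:sequences}, the lengths of $\pi_0P^{n+1}(\alpha)$ and $\pi_{-1}P^{n+1}(\alpha)$ are
\[ 1+(n-1+e)-e=n\qquad\text{and}\qquad(1-e)+(n-1+e)=n. \]
Since $p\nmid\delta(\alpha)$, this proves (c). Part (b) holds because the target of $F$ is zero.

Case 2: $a=0$. Then $J^n_0=0$ and $\pi_{-1}P^1(\alpha)=\bF_p$. By Lemma \ref{lem:sequences} both lengths are $n+e$, the extra $\bF_p$ coming from $J_1^n$ in degree $0$ and from \eqref{eq:A} in degree $-1$. By \eqref{eq:delta} we have $\delta(\alpha)=p\,\delta(\alpha')$, so $e=1$ exactly when $p^{n+1}\mid\delta(\alpha)$. This proves (c). For (b), use the isomorphisms
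\[ \pi_0Y[\alpha]\cong\pi_0X[\alpha]\cong\pi_0H[\alpha]\cong\pi_0H[\alpha]^{hG_n}\cong\pi_0H[\alpha]^{tG_n}. \]
They identify $F:\pi_0P^{n+1}(\alpha)\to\pi_0P^1(\alpha)$ with the composite
\[ \pi_0X[\alpha]^{hG_n}\to\pi_0P^n(\alpha')\xrightarrow{c_0}\pi_0H[\alpha]^{tG_n}. \]
The first map is surjective because $J^n_0=0$. So the composite is nonzero exactly when $e=1$.
\end{proof}

\section{The TR groups in degree $q-\lambda$}\label{s:TR}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\lambda$ is an actual representation, we have $d_0(\lambda)\geq d_1(\lambda)\geq\cdots$. Suppose first that $q\geq 2d_0(\lambda)$, and write $q=2m$ or $q=2m-1$. By Proposition \ref{prop:compare},
\[ \TR^n_{q-\lambda}(\bZ;\bZ/p)\cong\pi_qP^n(\lambda)=\pi_{q-2m}P^n(\lambda-m\bC(0)). \]
We have $\delta(\lambda-m\bC(0))=\delta(\lambda)-m$. By Theorem \ref{thm:P}(c), the group has length $n$ if $m\equiv\delta(\lambda)$ modulo $p^n$, and length $n-1$ otherwise. This is the case $s=0$.

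Now suppose $q<2d_0(\lambda)$. Then $X[\lambda]$ and its homotopy orbits have no homotopy in degrees $\leq q$. So the group vanishes if $n=1$. If $n>1$, the top row of \eqref{eq:fund} shows that
\[ R:\TR^n_{q-\lambda}(\bZ;\bZ/p)\to\TR^{n-1}_{q-\lambda'}(\bZ;\bZ/p) \]
is an isomorphism. Iterating, we find that the group is zero if $q<2d_{n-1}(\lambda)$. Otherwise it is isomorphic to $\TR^{n-s}_{q-\lambda^{(s)}}(\bZ;\bZ/p)$, to which the first case applies.
\end{proof}

The first paragraph of this proof also gives the length of $\TR^n_{q-\alpha}(\bZ;\bZ/p)$, by the same formula, for every virtual representation $\alpha\in R(S^1)$ and every $q\geq 2\max_{k<n}d_k(\alpha)$.

\begin{thebibliography}{99}

\bibitem{AG} V.~Angeltveit and T.~Gerhardt, $RO(S^1)$-graded TR-groups of $\bF_p$, $\bZ$ and $\ell$, J. Pure Appl. Algebra 215 (2011); arXiv:0811.1313.

\bibitem{AG2} V.~Angeltveit and T.~Gerhardt, On the algebraic $K$-theory of the coordinate axes over the integers, Homology Homotopy Appl. 13 (2011).

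\bibitem{AGH} V.~Angeltveit, T.~Gerhardt and L.~Hesselholt, On the $K$-theory of truncated polynomial algebras over the integers, J. Topol. 2 (2009); arXiv:0809.3544.

\bibitem{BhM} B.~Bhatt and A.~Mathew, Syntomic complexes and $p$-adic \'etale Tate twists, Forum Math. Pi 11 (2023); arXiv:2202.04818.

\bibitem{Bo} M.~B\"okstedt, The topological Hochschild homology of $\bZ$ and $\bZ/p$, preprint, Universit\"at Bielefeld.

\bibitem{BBLR} M.~B\"okstedt, R.~R.~Bruner, S.~Lun{\o}e-Nielsen and J.~Rognes, On cyclic fixed points of spectra, Math. Z. 276 (2014); arXiv:0712.3476.

\bibitem{BHM} M.~B\"okstedt, W.-C.~Hsiang and I.~Madsen, The cyclotomic trace and algebraic $K$-theory of spaces, Invent. Math. 111 (1993).

\bibitem{BM} M.~B\"okstedt and I.~Madsen, Topological cyclic homology of the integers, Ast\'erisque 226 (1994), 57--143.

\bibitem{HW} J.~Hahn and D.~Wilson, Redshift and multiplication for truncated Brown--Peterson spectra, Ann. of Math. 196 (2022); arXiv:2012.00864.

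\bibitem{HM} L.~Hesselholt and I.~Madsen, On the $K$-theory of finite algebras over Witt vectors of perfect fields, Topology 36 (1997).

\bibitem{LM} A.~Lindenstrauss and I.~Madsen, Topological Hochschild homology of number rings, Trans. Amer. Math. Soc. 352 (2000).

\bibitem{NS} T.~Nikolaus and P.~Scholze, On topological cyclic homology, Acta Math. 221 (2018), 203--409.

\bibitem{Ri} N.~Riggenbach, $K$-theory of truncated polynomials, arXiv:2211.11110.

\bibitem{Ro98} J.~Rognes, Trace maps from algebraic $K$-theory to the integers (after Marcel B\"okstedt), J. Pure Appl. Algebra 125 (1998).

\bibitem{Ro99} J.~Rognes, Topological cyclic homology of the integers at two, J. Pure Appl. Algebra 134 (1999).

\bibitem{Sp} M.~Speirs, On the $K$-theory of truncated polynomial algebras, revisited, Adv. Math. 366 (2020), 107083.

\bibitem{Su} Y.~J.~F.~Sulyma, $RO(\mathbb{T})$-graded TF of perfectoid rings, arXiv:2205.12151.

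\bibitem{Ts98} S.~Tsalidis, Topological Hochschild homology and the homotopy descent problem, Topology 37 (1998).

\bibitem{Ts02} S.~Tsalidis, On the algebraic $K$-theory of truncated polynomial rings, Aberdeen Topology Center Preprint Series 9 (2002).

\end{thebibliography}

\end{document}
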